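\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\V}{\mathcal{V}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\arr}{\mathcal{A}}
\newcommand{\vld}{\mathcal{V}_l}

\title{Abstract Voronoi-like Graphs: A Simpler Proof by Monotone Paths}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{abstract Voronoi diagram, Voronoi-like graph, backwards analysis}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Voronoi-like graph} lies on the arrangement of an abstract bisector system and agrees with a Voronoi diagram near each of its vertices. Papadopoulou [SoCG 2023] showed that, in an admissible system, such a graph on the whole plane is a Voronoi diagram, and that a Voronoi-like cycle bounds exactly one such graph, which is a tree or a forest. This graph can be computed in expected linear time if the cycle bounds a Voronoi region; otherwise the graph of some enclosed cycle can.

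The known proof for cycles rests on the merge curves and the order-dependent analysis of Junginger and Papadopoulou. We prove the same statements without either. The structural claims follow from one fact: every point lies on a path along which a given site only loses to other sites. The algorithms insert whole sites, maintain only ordinary Voronoi diagrams, and are bounded by backwards analysis. The enclosed cycle that they return always bounds a Voronoi region.
\end{abstract}

\section{Introduction}
\label{sec:intro}

By Delaunay's theorem~\cite{Del34}, a triangulation that passes the empty-circle test at every edge passes it globally. Papadopoulou~\cite{P23} carried this principle over to Klein's abstract Voronoi diagrams~\cite{K89}, which include the diagrams of disjoint segments and disks. She called a graph on the bisector arrangement \emph{Voronoi-like} if it is locally a Voronoi diagram, and proved that on the whole plane such a graph is a Voronoi diagram (Theorem~\ref{thm:face}).

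The harder part of her work concerns the inside of a \emph{Voronoi-like cycle} $C$, a closed curve that locally looks like the boundary of the region of a site $p$. A site may contribute several arcs to $C$, and its bisector with $p$ may leave the cycle and enter it again. Nevertheless $C$ bounds a unique Voronoi-like tree or forest $\vld(C)$, and this graph, or that of an enclosed cycle, can be computed in expected linear time (Theorem~\ref{thm:main}). The theorem includes the deletion of a site from an abstract Voronoi diagram in expected linear time.

The proof in~\cite{P23} extends three results of Junginger and Papadopoulou~\cite{JP18,JP20}: the correctness of inserting an arc by tracing a merge curve, a lemma on missing arcs that yields uniqueness, and a variant of backwards analysis for structures that depend on the insertion order. We know of no later simplification. How much of this apparatus does the theorem need?

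In this paper we use none of the three. We describe a graph by the labels of its faces, and follow the labels along an \emph{$s$-path}, on which the site $s$ never overtakes another site. The abstract Delaunay theorem, uniqueness and the tree property then take a few lines each. For existence, a new face is defined as a connected component, so no curve has to be traced.

For the algorithm we insert sites instead of arcs. Every intermediate structure is then an ordinary Voronoi diagram, and only a starting point for each insertion has to be found. If $C$ bounds a Voronoi region, a short walk finds it, as in Chew's algorithm~\cite{Chew90}. An arbitrary cycle is reduced to this case by discarding hidden arcs; this reduction is the longest part of the proof. We import only facts about ordinary diagrams: that related bisectors cross at most twice~\cite{K89}, and the insertion step of Klein, Mehlhorn and Meiser~\cite{KMM93}.

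Several ingredients have precedents. Half of Lemma~\ref{lem:paths} restates the unboundedness of farthest regions~\cite{MMR01}, which appears in~\cite{JP18} as the absence of inverse cycles. The paths resemble the rays that make a family of pseudo-disks star-shaped~\cite{ANPPSS04}. Our induction for existence reverses the split order of~\cite{JP19,P23}, and removes an arc by extending its neighbors, as in~\cite{KP14}. Searching from a recorded neighbor and bounding the search backwards is also done by Buchin et al.~\cite{BDMSS13}. Restarting a history search from checkpoints is due to Seidel~\cite{Sei91} and Devillers~\cite{Dev92}.

\section{Preliminaries and definitions}
\label{sec:prels}

Let $S$ be a finite set of sites. The bisector $J(p,q)$ separates two open dominance regions, $D(p,q)$ with label $p$ and $D(q,p)$ with label $q$. For $K\subseteq S$, the Voronoi region of $p\in K$ is $\VR(p,K)=\bigcap_{q\in K-p}D(p,q)$, and the diagram $\V(K)$ is the complement of the regions. We write $K+q$ and $K-q$ for adding and removing one site. The system is \emph{admissible} if, for every $K$:
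\begin{enumerate}
\item[(A1)] all regions are non-empty and path-connected;
\item[(A2)] their closures cover the plane;
\item[(A3)] bisectors are unbounded simple curves, homeomorphic to a line;
\item[(A4)] two bisectors meet in finitely many points, and cross there.
\end{enumerate}
Two bisectors with a common site then cross at most twice~\cite[Lemma~3.5.2.5]{K89}.

We adopt the conventions of~\cite{P23}. No three bisectors with a common site pass through one point. Everything is truncated to the interior $D_\Gamma$ of a Jordan curve $\Gamma$ that encloses all crossings and crosses each bisector twice. Outside $\Gamma$ the bisectors are disjoint rays, so truncation preserves (A1). A question about the arrangement defined by a constant number of sites takes constant time.

A point of $D_\Gamma$ is \emph{generic} if it lies on no bisector. At such a point $x$, write $a<b$ if $x\in D(a,b)$. Applying (A2) to triples shows that this is a total order, as is well known. It is constant on each cell of the bisector arrangement. Across an edge on $J(a,b)$ only $a$ and $b$ are exchanged, so they are consecutive in the order on both sides. All paths below avoid the vertices of the arrangement and meet its edges in finitely many crossings. Statements about the order along a path refer to its generic points.

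\begin{definition}
An \emph{$s$-path} is a directed path that crosses each bisector $J(s,t)$ only from $D(s,t)$ to $D(t,s)$. Thus, once $t<s$ holds on an $s$-path, it continues to hold.
\end{definition}

Fix a generic point $o_s\in\VR(s,S)$ for each site $s$. Let $\arr_s$ be the arrangement of $\Gamma$ and the bisectors $J(s,t)$. An edge of a cell $Q$ of $\arr_s$ is an \emph{exit} if it lies on $\Gamma$ or has the label $s$ on the side of $Q$. Otherwise it is an \emph{entrance}.

\begin{lemma}
\label{lem:paths}
Every cell of $\arr_s$ has an exit, and every cell other than $\VR(s,S)$ has an entrance. Hence, every generic point lies on an $s$-path from $o_s$ to $\Gamma$.
\end{lemma}

\begin{proof}
Let $T$ be the set of sites $t$ such that $J(s,t)$ contributes an edge to the cell $Q$. If $Q$ has no entrance, it is a component of $\VR(s,T+s)$. By (A1) it is this whole region, so it contains, and hence is, the cell $\VR(s,S)$.

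Suppose $Q$ has no exit, so that $Q\subseteq D(t,s)$ for all $t\in T$. By (A1), the corner of $Q$ between $J(s,t)$ and $J(s,t')$ can be joined to $o_s$ through $\VR(s,\{s,t,t'\})$. Doing so at all corners writes $\partial Q$ as a sum of loops, each contained in some $\overline{D(s,t)}$ with $t\in T$. Such a loop has winding number zero about $Q$, because $D(t,s)$ is connected and unbounded. But $\partial Q$ winds once about $Q$, a contradiction.

The number of sites $t<s$ drops when we leave a cell by an entrance, and rises when we leave by an exit not on $\Gamma$. So entrances lead back to $\VR(s,S)$, and exits lead on to $\Gamma$.
\end{proof}

\section{Describing Voronoi-like graphs and cycles by labels}
\label{sec:labels}

\begin{definition}[\cite{P23}]
A graph $G$ on the bisector arrangement, within a simply connected domain $D\subseteq D_\Gamma$, is \emph{Voronoi-like} if its leaves lie on $\partial D$, it coincides near every other vertex with the Voronoi diagram of the three sites of that vertex, and its labels are consistent. The last condition means that all edges of a face show it the same label, the \emph{site} of the face.
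\end{definition}

A \emph{labeling} $f$ of $D$ assigns a site to each generic point and is locally constant on these points. It is \emph{concave} if every point of $D$ has a neighborhood on which $f=\min T$ for a fixed set $T$ of sites. The sites of the faces of a Voronoi-like graph form a concave labeling: take for $T$ the sites of the incident faces. Conversely, the edges across which a concave labeling changes form a Voronoi-like graph. We identify the two notions.

A labeling is \emph{continuous} if, across an edge on $J(a,b)$, it either stays the same or changes between $a$ and $b$. A concave labeling is continuous, and where it changes it takes the smaller of $a,b$ on each side.

\begin{lemma}
\label{lem:mono}
Follow a labeling $f$ along an $s$-path.
\begin{enumerate}
\item If $f$ is continuous, then $f<s$, once true, remains true.
\item If $f$ is concave, the label never changes to $s$, and $f\le s$, once true, remains true.
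\end{enumerate}
\end{lemma}

\begin{proof}
Let the current label be $a<s$. If it stays, $s$ does not overtake it. If it changes to $b$, we are crossing $J(a,b)$ out of $D(a,b)$ or into it. Then $b\neq s$, since otherwise $s$ would overtake $a$. As $a$ and $b$ are consecutive in the order, both precede $s$. This proves item~1. A change involving $s$ occurs on some $J(s,t)$, where $t$ overtakes $s$. If $f$ is concave, the change is from $s$ to $t$, and item~1 applies from then on.
\end{proof}

Let $S_G$ be the set of sites of the faces of $G$. A face of $\V(S_G)\cap D$ is \emph{missing} if it meets no face of $G$ with the same site.

\begin{theorem}[\cite{P23}]
\label{thm:face}
Let $G$ be a Voronoi-like graph in $D$.
\begin{enumerate}
\item A face $r$ of $G$ with site $s$ either contains a face of $\V(S_G)\cap D$ with site $s$, or is disjoint from $\VR(s,S_G)$ and covered by missing faces. This needs neither (A1) nor (A3).
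\item If the system is admissible and $D=D_\Gamma$, then $G=\V(S_G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For item~1 we keep the argument of~\cite{P23}. A Voronoi face of $t$ meets no bisector of $t$ with a site of $S_G$, so it lies in one face of $G$ with site $t$ or is missing. Apply this to the Voronoi faces that meet $r$: those of $s$ lie in $r$, and the others are missing.

For item~2, let $f$ be the labeling of $G$ and let $f(x)=t$. Lemma~\ref{lem:mono} on a $t$-path from $o_t$ to $x$ gives $f(o_t)=t$. On the $t$-paths from $o_t$ to all other generic points it then gives $f\le t$. This holds for each $t\in S_G$, so $f=\min S_G$.
\end{proof}

From now on the system is admissible and a site $p$ is fixed. Write $J_a=J(p,a)$ and $H_a=D(a,p)$. Direct $J_a$ so that the label $p$ is on its left, and direct $\Gamma$ counterclockwise.

\begin{definition}[\cite{P23}]
A \emph{Voronoi-like cycle}, or \emph{$p$-cycle}, is a simple counterclockwise directed cycle $C\ne\Gamma$ in $\arr_p$ that is \emph{convex}: near each vertex, its interior $D_C$ is the intersection of the left sides of the two curves meeting there. It consists of \emph{bisector arcs} $\alpha\subseteq J_{s_\alpha}$ and \emph{$\Gamma$-arcs}, and is \emph{bounded} if it has no $\Gamma$-arc. The sites $s_\alpha$ form the set $S_C$.
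\end{definition}

For $\emptyset\ne K\subseteq S-p$, let $V_K=\VR(p,K+p)$ and $E_K=\partial V_K$. The $p$-cycles $E_K$ are the \emph{Voronoi cycles}. A $p$-path crosses directed curves only from left to right, so it never enters $D_C$. In particular, $o_p\in D_C$ for every $p$-cycle $C$.

\section{The graph of a Voronoi-like cycle}
\label{sec:cycle}

\begin{definition}
A \emph{filling} of $C$ is a concave labeling of $D_C$ by sites of $S_C$ that has the label $s_\alpha$ along each bisector arc $\alpha$. Its graph is denoted $\vld(C)$.
\end{definition}

This is the graph of~\cite{P23}, described by its faces. It has one leaf at each vertex between two bisector arcs, and any other leaves lie on $\Gamma$-arcs. If $C$ is a Voronoi cycle, then $\min S_C$ is a filling, with graph $\V(S_C)\cap D_C$.

\begin{theorem}[\cite{P23}]
\label{thm:main}
Let $C$ be a $p$-cycle with $n$ arcs.
\begin{enumerate}
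\item The graph $\vld(C)$ exists and is unique.
\item It is a forest, and a tree if $C$ is bounded.
\item If $C$ is a Voronoi cycle, $\vld(C)$ can be computed in expected time $O(n)$. In any case, a $p$-cycle $C'$ enclosed by $C$ and its graph $\vld(C')$ can be computed in expected time $O(n)$.
\end{enumerate}
\end{theorem}

We prove items 1 and 2 in this section, and item 3 in the next two. Extend every filling by the label $p$ outside $D_C$. The result is a continuous labeling of $D_\Gamma$.

\begin{lemma}
\label{lem:see}
If $f$ is a filling of $C$, $x\in D_C$ and $f(x)=a$, then an $a$-path with constant label $a$ leads from an arc of $a$ to $x$. Consequently, $p<f$ throughout $D_C$.
\end{lemma}

\begin{proof}
Take an $a$-path from $o_a$ to $x$. If it crosses $C$, its part after the last crossing has the label $a$ by Lemma~\ref{lem:mono}, so that crossing is on an arc of $a$. Just inside this arc $p<a$, and this persists up to $x$.

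Otherwise $o_a\in D_C$ and $f(o_a)=a$. Take an $a$-path from $o_a$ to a point just outside an arc of $a$. It ends in $H_a$, so it lies in $H_a$. Until it first leaves $D_C$ we have $f\le a<p$. This is impossible, as $p<f$ just inside every bisector arc.
\end{proof}

\begin{lemma}
\label{lem:detour}
Let $f$ be a filling of $C$, and $a\neq p$ any site. Suppose a path $\sigma$ joins two points of $J_a$ through $D(p,a)$, and $a\le f$ on $\sigma$. Then the segment of $J_a$ between the two points lies in $\overline{D_C}$.
\end{lemma}

\begin{proof}
We may take $\sigma$ simple. With the segment it bounds a disk $Q\subseteq D(p,a)$. If the segment leaves $\overline{D_C}$, then $Q$ contains a point where $f=p<a$. An $a$-path from there to $\Gamma$ keeps $f<a$, so it cannot meet $\sigma$. Nor can it cross $J_a$ into $H_a$. Thus it never leaves $Q$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:tree}
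The graph of a filling has one face per bisector arc. It is a forest, and a tree if $C$ is bounded.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:see}, each face is incident to a bisector arc, and a face with site $a$ lies in $D(p,a)$. By convexity, $J_a$ leaves $\overline{D_C}$ between any two of its arcs. So by Lemma~\ref{lem:detour} no face is incident to two arcs. A cycle in the graph would enclose a face incident to no arc, hence the graph is a forest. If $C$ is bounded, $k$ trees with $n$ leaves in total cut $D_C$ into $n-k+1$ faces. There are $n$ faces, so $k=1$.
\end{proof}

Existence is proved by removing one arc and putting it back.

\begin{lemma}
\label{lem:delete}
If $C$ has at least two bisector arcs, one of them, $\beta$, can be removed by extending its neighbors. That is, there is a $p$-cycle $C^-$ whose bisector arcs extend those of $C$ other than $\beta$, such that $\beta$ is a chord of $D_{C^-}$ with $D_C$ as its left part.
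\end{lemma}

\begin{proof}
Choose $b\in S_C$ for which the interval $I_b=H_b\cap\Gamma$ is maximal under inclusion. No $J_a$ with $a\in S_C$ enters $H_b$ and later leaves it. Otherwise these would be its only crossings with $J_b$, so $I_b$ would contain no endpoint of $I_a$. A $p$-path from a point of $H_a\cap H_b$ ends in $I_a\cap I_b$, and we would get $I_b\subsetneq I_a$.

Let $\beta$ be an arc of $b$, from $u$ to $w$. Extend the preceding arc forward from $u$ to $\Gamma$, and the following arc backward from $w$ to $\Gamma$. Call these rays $r_u$ and $r_w$; a ray is a single point if it starts on $\Gamma$. Apart from $u$ and $w$, both lie in $H_b$, by convexity and the choice of $b$. In particular they cannot overlap, as $r_u$ would then reach $w$.

Define a directed path $\rho$ from $u$ to $w$. If the rays are disjoint, $\rho$ follows $r_u$, then $I_b$, then $r_w$. Otherwise it follows $r_u$ to its first point $z$ on $r_w$, and then $r_w$. Together with $\beta$ it bounds an open disk $T\subseteq H_b$ on the left of $\rho$. The corner at $z$ is convex, because the unused part of $r_w$ reaches $\Gamma$ without crossing $\partial T$ and so lies outside $T$. Corners on $\Gamma$ are always convex.

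A $p$-path from $o_p$ can enter $T$ only through $\beta$, and is outside $D_C$ from then on. Hence $T\cap D_C=\emptyset$. No inner point $q$ of $\rho$ lies on $C$: the points near $q$ that are left of all curves of $\arr_p$ through $q$ would belong to both $T$ and $D_C$. So replacing $\beta$ by $\rho$ gives a simple convex cycle $C^-$, as required.
\end{proof}

\begin{lemma}
\label{lem:exist}
Every $p$-cycle has exactly one filling.
\end{lemma}

\begin{proof}
\emph{Existence.} Use induction on the number of bisector arcs. For one arc, a constant labeling works. Otherwise take $\beta\subseteq J_b$ and $C^-$ from Lemma~\ref{lem:delete}, and let $g$ fill $C^-$. Just right of $\beta$ we have $b<p<g$ by Lemma~\ref{lem:see}. Crossing $\beta$ only exchanges $b$ and $p$, so $b<g$ also holds just left of $\beta$.

Let $Z$ consist of the cells that can be reached from $\beta$ by a path in $D_C$ on which $b<g$. Put
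\[
f=b \ \text{ on } Z,\qquad f=g\ \text{ on the rest of } D_C .
\]
Near any point of $D_C$ we have $g=\min T$ for some $T$. There the cells with $b<g$, if any, form one sector, since at most two bisectors of $b$ pass through the point. This sector lies in $Z$ or avoids it. So $f$ is locally $\min(T+b)$ or $\min T$, and is concave.

It remains to see that $Z$ reaches no other bisector arc. Beyond the ends of $\beta$, the curve $J_b$ leaves $\overline{D_{C^-}}$. By Lemma~\ref{lem:detour} for $g$, no path as above returns to $J_b$. Thus $p<b<g$ on $Z$. But along any other bisector arc of $C$, the label $g$ is the immediate successor of $p$.

\emph{Uniqueness.} Let $f$ and $g$ be fillings, and $f(x)=a$. At the start of the path of Lemma~\ref{lem:see} we have $g=a$, so $g\le a=f$ at $x$ by Lemma~\ref{lem:mono}. By symmetry $f=g$.
\end{proof}

\section{Computing the graph of a Voronoi cycle}
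\label{sec:voronoi}

From here on $\V(K)$ includes $\Gamma$. For $|K|\ge2$ it is a connected cubic plane graph with $|K|+1$ faces, hence with $3|K|-3$ edges. A site $b\notin K$ \emph{conflicts} with an edge if the edge meets the closure of $\VR(b,K+b)$. Inserting $b$ destroys exactly these edges; we regard a shortened edge as newly created. Let $c(b,K)$ be their number. We use the following facts from the $O(n\log n)$ algorithm of Klein, Mehlhorn and Meiser~\cite{KMM93}.
\begin{enumerate}
\item[(F1)] An edge is \emph{defined} by the at most four sites whose regions meet at its endpoints. It remains an edge when any other site is removed. Its part in the closure of $\VR(b,K+b)$ depends only on $b$ and its defining sites.
\item[(F2)] The part of $\V(K)$ in the closure of $\VR(b,K+b)$ is non-empty and connected. From one conflicting edge, all are found, and $b$ is inserted, in time $O(c(b,K))$.
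\item[(F3)] In the same time, each destroyed edge can be linked to $O(1)$ created edges, so that any further site that conflicts with a created edge also conflicts with a destroyed edge linked to it.
\end{enumerate}
An insertion creates three more edges than it destroys, and by (F1) the new site is a defining site of each created edge. Hence, for $|K|\ge3$,
\begin{equation}
\label{eq:sum}
\sum_{b\in K}c(b,K-b)\le 12\,|K| .
\end{equation}

\begin{lemma}
\label{lem:voronoi}
For a Voronoi cycle $C$ with $n$ arcs, $\vld(C)$ can be computed in expected time $O(n)$.
\end{lemma}

\begin{proof}
Assume $|S_C|\geq2$, as otherwise the graph is empty. Choose one arc $\alpha_a$ for each $a\in S_C$. For $K\subseteq S_C$, the cycle $E_K$ encloses $C$ and contains the arcs $\alpha_a$ with $a\in K$. So these arcs have the same cyclic order on both cycles. The \emph{handle} of $a$ is the first point of the edge of $E_K$ that contains $\alpha_a$.

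Let $T_K$ be the part of $\V(K)$ in $\overline{V_K}$. It is connected by (F2), and has no cycle because inserting $p$ erases no region. Its leaves are the vertices of $E_K$. The \emph{tour} around this tree has length $O(|K|)$ and visits the leaves in their order on $E_K$. We can follow the tour within $\V(K)$ in constant time per step, by testing each edge against $p$.

\emph{Algorithm.} Order $S_C$ at random. Delete the sites in reverse order from the cyclic list of chosen arcs, and record the predecessor of each site when it is deleted. Then insert the sites in forward order, starting from the first two. Maintain $\V(K)$ and the handles, each with the edge of $\V(K)$ on which it lies. To insert $b$, follow the tour from the handle of its predecessor $a$ until an edge conflicts with $b$, and apply (F2). Finally, output $T_{S_C}$ without its parts on $\Gamma$.

The handles are updated in time $O(c(b,K))$. Indeed, a handle that is new, has moved, or has lost its edge now lies on a created edge. So we inspect the leaves on created edges, and keep for each site $s$ the last starting point of an edge on $J_s$ that is not after the start of $\alpha_s$.

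\emph{Analysis.} Fix the set $K^+=K+b$. The site $b$ is uniform in $K^+$ and determines $a$. By~\eqref{eq:sum}, the expectation of $c(b,K)$ is $O(1)$.

Before its first conflict, the walk uses only edges common to $\V(K)$ and $\V(K^+)$. It is therefore a stretch of the tour of $T_{K^+}$, and it passes no endpoint of an edge of $E_{K^+}$ on $J_b$. If this stretch is non-empty, there are two cases.
\begin{itemize}
\item Its start is still the handle of $a$. Then it ends before the next handle, that of $b$.
\item Its start begins an edge of $E_{K^+}$ that is cut short by $J_b$. Then it ends before the endpoint of this edge.
\end{itemize}
In particular, a conflict is found. Within each case, the stretches for different $b\in K^+$ are disjoint parts of one tour. Their total length is $O(|K^+|)$, so the expected length of the walk is $O(1)$.
\end{proof}

\section{Extending the computation to all Voronoi-like cycles}
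\label{sec:general}

For an arbitrary $p$-cycle $C$, we find a set $K\subseteq S_C$ such that $V_K$ meets no bisector arc of $C$. Since $V_K$ is connected and contains $o_p$, it then lies in $D_C$. Applying Lemma~\ref{lem:voronoi} to $C'=E_K$ will complete the proof of Theorem~\ref{thm:main}.

Call a bisector arc \emph{live for $K$} if it meets $V_K$. An arc that is not live for $K$ is not live for any superset of $K$, and can be discarded.

\begin{lemma}
\label{lem:filter}
Given $\V(K+p)$ and $m$ bisector arcs in their order on $C$, we can find the live arcs $\beta$, and for each the edges in conflict with $s_\beta$, in time
\[
O\Bigl(|K|+m+\sum_{\beta\text{ live}}c(s_\beta,K+p)\Bigr).
\]
\end{lemma}

\begin{proof}
Discard the arcs whose site is in $K$. For $b\notin K$, each component of $J_b\cap V_K$ is a chord of $V_K$. Since $V_{K+b}$ is connected, each chord cuts off one component of $E_K\cap\overline{H_b}$, its \emph{span}. Edges that meet a span conflict with $b$.

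We first define a projection, for the analysis only. Choose an entrance for every cell of $\arr_p$ inside $C$ other than $\VR(p,S)$, and an exit for every cell outside $C$. A \emph{piece} is an edge of $\arr_p$ on one of the given arcs. The choices give a $p$-path from $o_p$ to $\Gamma$ through each piece $x$. These paths form a tree inside $C$ and a forest outside, so they can be drawn without crossings. Each meets $C$ once and $E_K$ once. Let $\pi(x)$ be the edge at which the path of $x\subseteq J_b$ meets $E_K$. Then $\pi$ preserves cyclic order, possibly with repetitions, and:
\begin{enumerate}
\item[(a)] if $x\subseteq V_K$, then $\pi(x)$ meets the span of the chord containing $x$, since after $x$ the path stays in $H_b$;
\item[(b)] otherwise $\pi(x)$ lies on some $J_a$ with $x\subseteq\overline{H_a}$, since the path crosses $\pi(x)$ no later than $x$.
\end{enumerate}

Process the arcs in order, with a pointer to an edge of $E_K$, initially arbitrary. For an arc $\beta\subseteq J_b$, alternate the steps of two searches until one succeeds.
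\begin{itemize}
\item \emph{Is $\beta$ live?} If the pointer's edge starts within a span of $b$, back up to the beginning of that span. Walk forward, and succeed at the first span whose chord overlaps $\beta$. Move the pointer to the beginning of this span if that is ahead of it.
\item \emph{Is $\beta$ hidden?} Walk forward from the pointer. At each edge on a bisector $J_a$, remove the longest initial run of remaining pieces of $\beta$ that lies in $\overline{H_a}$; this takes constant time. Succeed when nothing remains, and move the pointer to the current edge.
\end{itemize}
Either success gives a correct answer. For a live arc we then list the conflicts by (F2).

Unroll $E_K$ periodically, so that $\pi$ is non-decreasing and starts less than one turn ahead of the pointer. We claim that the pointer is never beyond $\pi(x)$ for a piece $x$ of an unprocessed arc. Assume this when $\beta$ is taken up. If $\beta$ has a piece $x$ in $V_K$, then by (a) the first search succeeds at a span beginning no later than $\pi(x)$. If not, then by (b) and induction the second search has removed each piece $x$ by the end of its step at $\pi(x)$. In both cases the claim is preserved.

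Thus the pointer advances by at most two turns in total. The time for $\beta$ is proportional to one plus the advance, plus $c(b,K+p)$ if $\beta$ is live.
\end{proof}

\subparagraph*{The algorithm.}
Let $\beta_1,\dots,\beta_n$ now be the bisector arcs of $C$ in random order, with sites $b_1,\dots,b_n$. For $t\ge2$, let $t'$ be the largest power of two with $t'\le t/2$. Put $K_1=\{b_1\}$ and
\[
K_t=\begin{cases}K_{t-1}+b_t&\text{if $\beta_t$ is live for $K_{t'}$ (we say it is \emph{admitted}),}\\ K_{t-1}&\text{otherwise.}\end{cases}
\]
No arc is live for $K_n$, so this is the set we want. Testing against $K_{t'}$ instead of $K_{t-1}$ leaves the recent arcs exchangeable, which is what backwards analysis needs.

We maintain $\V_t=\V(K_t+p)$ and keep all destroyed edges with their links (F3). After step $u$, for each power of two $u$, we apply Lemma~\ref{lem:filter} to the arcs $\beta_t$ with $t'=u$, that is, with $2u\le t<4u$. One initial pass around $C$ puts all these batches in order.

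At step $t$, suppose $\beta_t$ is admitted and $b_t\notin K_{t-1}$. Starting from the edges of $\V_{t'}$ in conflict with $b_t$, follow the links through conflicting edges, visiting each once. By (F3) this finds the conflicts in $\V_{t-1}$, and we insert $b_t$. The time is linear in the number of distinct edges of $\V_{t'},\dots,\V_{t-1}$ that conflict with $b_t$.

\begin{lemma}
\label{lem:backwards}
Let $2\le s<t$. Let $X$ be the set of edges of $\V_s$ in conflict with $b_t$ if $\beta_t$ is live for $K_{s'}$ and $b_t\notin K_s$; otherwise let $X=\emptyset$. In expectation, $X$ has $O(1)$ edges, and $O(1/s)$ of them are created at step $s$.
\end{lemma}

\begin{proof}
Fix $\beta_1,\dots,\beta_{s'}$, and fix the set of arcs in the $m=s-s'+1>s/2$ positions $s'+1,\dots,s,t$. Call such an arc \emph{good} if it is live for $K_{s'}$, and let $\ell$ arcs be good. A good arc is admitted in any position $j\le s$, because $j'\le s'$.

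With probability $\ell/m$ the arc $\beta_t$ is good. Given this, fix also the position of each arc that is not good. Then $K^+=K_s+b_t$ does not depend on the order of the good arcs. If $X\neq\emptyset$, then $\beta_t$ is the only good arc of its site and $K_s=K^+-b_t$. By~\eqref{eq:sum} for $K^++p$, the sizes $|X|$ sum to $O(s)$ over the $\ell$ choices of $\beta_t$. So the expectation of $|X|$ is $(\ell/m)\cdot O(s)/\ell=O(1)$.

An edge of $X$ is created at step $s$ only if $\beta_s$ is good and is the only good arc of one of the edge's defining sites. This leaves at most four choices of $\beta_s$. Both $\beta_s$ and $\beta_t$ are good with probability $\ell(\ell-1)/(m(m-1))$. Given this and the positions of the arcs that are not good, all $\ell(\ell-1)$ ordered pairs are equally likely. So the second expectation is $O(s)/(m(m-1))=O(1/s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
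Items 1 and 2 are Lemmas~\ref{lem:exist} and~\ref{lem:tree}, and the first claim of item 3 is Lemma~\ref{lem:voronoi}. It remains to bound the time to compute $K_n$.

Let $t\geq4$ and $t'\le s<t$. Since $s'\le t'$, an admitted arc $\beta_t$ is live for $K_{s'}$, and Lemma~\ref{lem:backwards} applies. With $s=t'$, it shows that $\beta_t$ contributes $O(1)$ in expectation to the sum in Lemma~\ref{lem:filter}. The batch for $u$ thus takes expected time $O(u)$, and all batches together take $O(n)$. Since $t<4t'$, step $t$ takes expected time
\[
O(1)+\sum_{t'<s<t}O(1/s)=O(1).
\]
Finally, $C'=E_{K_n}$ is a Voronoi cycle with $O(n)$ arcs that is enclosed by $C$. Lemma~\ref{lem:voronoi} computes $\vld(C')$ in expected time $O(n)$.
\end{proof}

\section{Concluding remarks}

We have not revisited the extension to cycles of $k$ sites or the application to constrained Delaunay triangulations in~\cite{P23}. As in that paper, for a general cycle we compute the graph of an enclosed cycle, which need not be $\vld(C)$. We do not know whether $\vld(C)$ itself can always be found in linear time. It would also be interesting to see whether inserting whole sites helps towards a deterministic linear-time algorithm for Voronoi cycles.

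\end{document}
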